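\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}\def\bh{\mathbf{h}}
\def\dist{{\rm dist}}\def\Jac{{\rm Jac}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Decay of correlations for billiards\\ with cusps of general profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mixing rate of the collision map for dispersing billiards whose cusps need not be of power type. Let $\ell(n)$ be the length of the part of the cusps where the opening slope is below $1/n$. Under a scale invariant regularity condition on the walls, we prove that correlations are $\cO(\ell(n))$, that this order is attained, and we find the leading term for all piecewise H\"older observables. The result covers the profiles $s^\beta$ for every $\beta>1$, and infinitely flat cusps. The profile $e^{-1/s}$ gives the rate $1/\log n$, and tables with $C^\infty$ walls can mix arbitrarily slowly. No symmetry and no condition on the axes of the cusps is needed, and corners are allowed. An example shows that the regularity condition cannot simply be dropped.
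\end{abstract}

\tableofcontents

\section{Background and the main results.}

A trajectory that runs into a cusp of a dispersing billiard makes many collisions before it gets out, and this slows down mixing. For walls of positive curvature, Machta \cite{Ma} predicted correlations of order $1/n$. Chernov and Markarian \cite{CM07} proved this bound up to a logarithmic factor, which was removed in \cite{CZ08}. They also asked what happens when the curvature vanishes at the vertex.

Zhang \cite{Z} considered symmetric cusps $z=\pm s^\beta/\beta$, $\beta>2$, whose axis meets the opposite wall at a right angle, and obtained the bound $\cO(n^{-1/(\beta-1)})$. Bruin, Melbourne and Terhesiu \cite{BMT} found the asymptotics $c\,\mu(f)\mu(g)\,n^{-1/(\beta-1)}$ for observables of nonzero mean supported away from the cusps; see also \cite{VZ} for $\beta=2$. Stable limit laws were proved in \cite{JZ,JPZ,MV}, and \cite{JPZ} allows asymmetric cusps without the right angle. In all these works the cusp is of power type. Here we treat general profiles, including infinitely flat ones.

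Let $Q\subset\mathbb R^2$ be a bounded domain. Its boundary is a finite union of disjoint Jordan curves, each made of finitely many dispersing walls. Adjacent walls meet at a \emph{vertex} with interior angle in $[0,2\pi)$. A vertex with angle $0$ is a \emph{cusp}, and we assume that there is at least one. Except at the cusps, the walls are $C^3$ with positive curvature, endpoints included. Near a cusp $P$ the two walls are graphs $z=h_1(s)$ and $z=-h_2(s)$ of $C^1$ functions with $h_i(0)=h_i'(0)=0$. Put $h=h_1+h_2$. Our only further assumption is the following.
\begin{itemize}
\item[\textbf{(h)}] There is $C_0$ such that at each cusp, for $i=1,2$ and all small $s>0$,
$$C_0^{-1}\le \frac{h\,h_i''}{(h')^2}\le C_0,\qquad \frac{h^2\,|h_i'''|}{(h')^3}\le C_0 .$$
\end{itemize}
It holds for $C^3$ walls of positive curvature, for $h_i=c_is^\beta$ with any $\beta>1$, and for $h_i=c_i\exp(-s^{-b})$ with $b>0$. For large $n$ define
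$$h'(\ell_P(n))=\frac1n,\qquad \ell(n)=\sum_P\ell_P(n).$$

Let $\cF$ be the collision map on $\cM=\partial Q\times[-\pi/2,\pi/2]$, with its invariant measure $d\mu=(2|\partial Q|)^{-1}\cos\varphi\,dr\,d\varphi$. Write $\bar f=f-\mu(f)$ and
$$\cC_n(f,g)=\int_\cM(\bar f\circ\cF^n)\,\bar g\,d\mu .$$
As in \cite{Z}, let $\cH$ be the class of bounded functions which, for some $k$, are uniformly H\"older on the connected components of the complement of the singular sets of $\cF^{k}$ and $\cF^{-k}$. Fix a small disc around each cusp. Let $A_n$ be the set of $x$ such that the collisions $x,\cF x,\dots,\cF^{n+1}x$ all take place in one of these discs.

\begin{theorem}\label{T1}
Assume {\bf(h)}. Then $C^{-1}\ell(n)\le\mu(A_n)\le C\ell(n)$ for large $n$, and for all $f,g\in\cH$,
$$\cC_n(f,g)=\int_{A_n}(\bar f\circ\cF^n)\,\bar g\,d\mu+o(\ell(n)).$$
In particular $\cC_n(f,g)=\cO(\ell(n))$. If $f$ and $g$ vanish near the cusps, then $\cC_n(f,g)=\mu(f)\mu(g)\mu(A_n)+o(\ell(n))$, so this rate is exact.
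\end{theorem}

For the examples above the leading term is explicit. Consider collisions on the wall $i\in\mathbb Z/2\mathbb Z$ of a cusp $P$ whose outgoing velocity makes an angle $\theta\in(0,\pi)$ with the tangent pointing towards $P$. Let $\bar f_{P,i}(\theta)$ be the limit of $\bar f$ along these collisions as $s\to0$.

\begin{theorem}\label{T2}
Assume {\bf(h)}, and that $hh''/(h')^2$ has a limit $\chi=\chi_P$ at each cusp. Then $a=1/\chi-1\ge0$. Let $\mathfrak m_P$ be the measure on $\{0<\theta\le\theta'<\pi\}$ given by
$$a\Big(\int_\theta^{\theta'}\sin^\chi t\,dt\Big)^{a-1}(\sin\theta\sin\theta')^\chi\,d\theta\,d\theta'$$
if $a>0$, and by $\sin\theta\,d\theta$ on the diagonal if $a=0$. For all $f,g\in\cH$,
$$\cC_n(f,g)=\frac1{2|\partial Q|}\sum_P\ell_P(n)\sum_{i}\int\bar g_{P,i}(\theta)\,\bar f_{P,i+n}(\theta')\,d\mathfrak m_P+o(\ell(n)).$$
\end{theorem}

For the tables of \cite{Z} we have $a=1/(\beta-1)$ and $\ell_P(n)=(2n)^{-a}$. For $h_i=e^{-1/s}$ we have $a=0$ and $\ell_P(n)\log n\to1$.

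\begin{theorem}\label{T3}
(a) For every positive sequence $b_n\to0$ there are a table with $C^\infty$ walls satisfying {\bf(h)} and a smooth $f$ such that $\cC_n(f,f)\ge b_n$ for all large $n$.

(b) There are a table with $C^\infty$ walls, satisfying all our assumptions except {\bf(h)}, and Lipschitz functions $f,g$ such that $\cC_n(f,g)/\ell(n)$ is unbounded.
\end{theorem}

So Theorem \ref{T1} is false for completely arbitrary cusps. We do not claim that {\bf(h)} is the weakest possible condition. In particular it forces $h_1$ and $h_2$ to be comparable, and we do not treat walls of different orders, such as $s^2$ and $s^4$.

\medskip\noindent Convention. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The constants $C,K$ (large), $c>0$ and $\vartheta\in(0,1)$ may change from line to line. Functions such as $\ell$, defined for large arguments, are extended by constants.

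\section{General scheme}\label{S2}

We induce away from the vertices, following Markarian, Chernov and Zhang \cite{M04,CZ05}. A \emph{link} is a segment of trajectory between two consecutive collisions. We identify $x\in\cM$ with the link that it starts.

Draw a small circle around every vertex. Mark the vertices, the points where the circles meet $\partial Q$, and finitely many other points, so that $\partial Q$ is cut into short and nearly straight open \emph{arcs}, with exactly two arcs inside each circle. A link is \emph{regular} if its ends are non-grazing collisions on arcs and it meets $\partial Q$ nowhere else. The \emph{itinerary} of a trajectory is the sequence of arcs that it hits.

Let $M$ be the open set of regular links that do not join the two arcs of one vertex. Their lengths are at least some $\tau_0>0$. Let $R$ be the first return time to $M$. The map $F=\cF^R$ is defined where all links up to the return are regular, and it preserves $\mu_M=\mu(\,\cdot\,|M)$. Reversing the links conjugates $F$ to $F^{-1}$.

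If $R(x)=N$, the $N$ collisions between the links $x$ and $Fx$ form the \emph{corner series} of $x$. We number them $1,\dots,N$, and link $n$ starts at collision $n$. Thus link $0$ is $x$ and link $N$ is $Fx$. If $N\ge2$, the series lies in the disc of one vertex. The squared distance to that vertex is convex in time, so the farthest collision is the first or the last.

The proof has three steps.

\smallskip\noindent\textbf{(F1)} The map $F$ satisfies a growth lemma.

\smallskip\noindent\textbf{(F2)} A $\mu$-typical trajectory can be cut into independent blocks, and the number of returns to $M$ in a block has an exponential tail.

\smallskip\noindent\textbf{(F3)} Up to $o(\ell(n))$, the correlation comes from trajectories for which the times $0$ and $n$ lie in one block, and indeed in one corner series.

\smallskip
The usual theorems for induced maps require unstable curves of bounded curvature and uniformly H\"older distortion. Our estimates in a flat cusp give neither. We use densities of bounded variation instead, as Rychlik \cite{Ry} did for interval maps, and no homogeneity strips. We therefore also prove ergodicity and construct the blocks directly.

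Several ideas are borrowed. The almost invariant quantity of Section \ref{S3} appears for power cusps in \cite{Ma,Z}. The linear count of branches at corners is due to De Simoi and T\'oth \cite{DT}. The proof of ergodicity is a variant of the method of Sinai and Chernov \cite{SC}. The blocks combine Young's construction \cite{Y} with the magnets of \cite[Chapter 7]{CM}; independent blocks for Young towers are due to Korepanov \cite{Ko}. Renewal theory was brought to this subject by Sarig \cite{Sa} and Gou\"ezel \cite{Go}.

Sections \ref{S3}--\ref{S5} contain the geometry. Steps \textbf{(F1)} and \textbf{(F2)} are carried out in Section \ref{S6}, and \textbf{(F3)} in Section \ref{S7}. Theorem \ref{T3} is proved in Section \ref{S8}. The expansion estimates are proved in the appendix.

\section{The corner series}\label{S3}

Fix a cusp $P$ and put $L=h/h'\le s$. By {\bf(h)} we have $h_i''\asymp h'/L$, $h_i'\asymp h'$, $h_i\asymp h$ and $d\log h'/d\log h\asymp1$. So where $h$ changes by a bounded factor, $h'$ and $L$ do too, and $h$ doubles over a distance $\asymp L$.

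For large $N$ define $\bar s_N$, $w_N=h(\bar s_N)$ and $d_N=h'(\bar s_N)$ by
$$w_Nd_N=h(\ell_P(N))=L(\ell_P(N))/N .$$
These will be the position, width and slope of the cusp where a series of length $N$ begins. Logarithmic differentiation gives
\beq\label{logder}
-N\frac{d\log w_N}{dN}\asymp1,\qquad -N\frac{d\bar s_N}{dN}\asymp L(\bar s_N),\qquad -N\ell_P'(N)\asymp L(\ell_P(N)).
\eeq
Since $w_N/d_N=L(\bar s_N)\to0$ and $L\le s$, integration yields
\beq\label{sums}
\sum_N\frac{w_N}{Nd_N}<\infty,\qquad\sum_{N\ge n}w_Nd_N\asymp\ell_P(n),\qquad\ell_P(n/k)\le k^K\ell_P(n)\quad(k\ge1).
\eeq

Consider a series of length $N$ in this cusp. Suppose that collision $n$ is on the wall $i$, at abscissa $s_n$. Let $a_n=\arctan h_i'(s_n)$, and let $\gamma_n\in(0,\pi)$ be the angle between the outgoing velocity and the tangent pointing towards $P$. The angle between link $n$ and the inward axis is
\beq\label{angles}
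v_n=\gamma_n+a_n=\gamma_{n+1}-a_{n+1}.
\eeq
Let $\cK_n$ be the curvature of the wall and $\tau_n$ the length of link $n$. Let $H_n,\alpha_n,L_n$ be the values of $h,h',L$ at $s_n$, and put
$$\eps_n=\frac{\alpha_n}{\sin\gamma_n},\qquad k_n=\frac{2\cK_n}{\sin\gamma_n},\qquad\hat n=\min(n,N+1-n).$$
Let $\bar N$ be the last index with $\gamma_n\le\pi/2$.

\begin{proposition}\label{series}
Series of bounded length stay at a distance $\gtrsim1$ from $P$, and have $\sin\gamma_n\gtrsim1$ for $1<n<N$. For large $N$:\\
(1) $H_n\sin\gamma_n\asymp w_Nd_N$ and $\eps_n\asymp1/\hat n$ for $1<n<N$;\\
(2) $H_1\asymp H_N\asymp w_N$, $\ \alpha_1\asymp\alpha_N\asymp d_N$, and $\gamma_1,\ \pi-\gamma_N\lesssim d_N$;\\
(3) $\bar N\asymp N-\bar N\asymp N$, and $\alpha_{\bar N}\asymp\min_n\alpha_n\asymp1/N$;\\
(4) $H_n\alpha_n\asymp w_Nd_N/\hat n$ and $k_n\asymp\eps_n/L_n$ for all $n$, and $\tau_n\asymp L_n/\hat n$ for $1\le n<N$.
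\end{proposition}

\begin{proof}
First we show that $H_{n+1}\asymp H_n$. By time reversal assume $s_{n+1}<s_n$. Link $n$ lies on the table side of the tangent at its starting point, so
$$H_{n+1}\ge\int_{s_{n+1}}^{s_n}(s-s_{n+1})h_i''(s)\,ds .$$
If $H_{n+1}\le H_n/2$, the part of the integral where $h\ge H_n/2$ is $\gtrsim L_n^2\alpha_n/L_n=H_n$.

Link $0$ comes from outside the disc. Unless $\alpha_1\asymp1$, it passes between the walls along the interval of length $\asymp L_1$ on which $H_1\le h\le2H_1$. Hence $\gamma_1,\gamma_2\lesssim\alpha_1$, and likewise $\pi-\gamma_N\lesssim\alpha_N$. For bounded $N$, \eqref{angles} now gives $\alpha_1\gtrsim1$. If $2\le n\le\bar N$, then $s_1>\dots>s_n$, so $\gamma_n\gtrsim n\alpha_n$ by \eqref{angles}. Together with time reversal this gives $\eps_n\lesssim1/\hat n$ for $1<n<N$. The first assertion follows.

Let $b_n$ and $b_n'$ be the absolute slopes of the chords over $[s_{n+1},s_n]$ of the walls of collisions $n$ and $n+1$. Then
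$$H_n=\tau_n(\sin v_n+b_n'\cos v_n),\qquad H_{n+1}=\tau_n(\sin v_n-b_n\cos v_n).$$
So $I_n=H_n\sin\gamma_n/\cos a_n$ satisfies the exact relation
\beq\label{adiab}
\frac{I_{n+1}}{I_n}=\frac{1-b_n\cot v_n}{1-\tan a_n\cot v_n}\cdot\frac{1+\tan a_{n+1}\cot v_n}{1+b_n'\cot v_n}.
\eeq
We have $\tau_n\sin v_n\asymp H_n$. When $\hat n$ is large, it follows that $|s_n-s_{n+1}|\lesssim\eps_nL_n$, so $b_n-\tan a_n$ and $b_n'-\tan a_{n+1}$ are $\cO(\alpha_n\eps_n)$. Hence
\beq\label{adiab2}
I_{n+1}/I_n=1+\cO(\eps_n^2).
\eeq
For the boundedly many other $n\in[2,N-2]$ we have $I_{n+1}\asymp I_n$. As $\sum_{1<n<N}\eps_n^2\lesssim1$, we get
$$I_n\asymp H_1\alpha_1\asymp H_N\alpha_N\qquad(1<n<N).$$
Since $\sum a_n\le\pi$, some $\alpha_n$ is $\cO(1/N)$. So $\alpha_1$ and $\gamma_2$ are small when $N$ is large.

Let $2\le n\le\bar N$. All $j\in[2,n]$ with $\gamma_j\ge\gamma_n/2$ have $H_j\asymp H_n$, hence $\alpha_j\asymp\alpha_n$. Summing \eqref{angles} over these $j$, and using $\gamma_2\lesssim\alpha_2$, gives $\gamma_n\lesssim n\alpha_n$. Thus $\eps_n\asymp1/n$. At $n=\bar N$ this reads $\bar N\asymp1/\alpha_{\bar N}$, and by symmetry $N-\bar N\asymp1/\alpha_{\bar N}$. This proves (3), and $I_{\bar N}\asymp h(\ell_P(N))$. Items (1), (2) and (4) follow.
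\end{proof}

At a vertex with positive angle, $\gamma_{n+1}-\gamma_n$ is at least that angle. So there $N$ is bounded, and again $\sin\gamma_n\gtrsim1$ for $1<n<N$. We fix a large threshold, and call a series \emph{short} or \emph{long} according to its length. The notation $\gamma_n,k_n,\tau_n$ is used for all series.

\section{Hyperbolicity of $(F,M)$}\label{S4}

As local coordinates on $M$ we use the direction $\omega$ of the link and the signed distance $p$ from the origin to its line. In these coordinates $\mu$ is a multiple of area. Distances in $M$ refer to these coordinates.

For a one-parameter family of trajectories, let a dot denote the derivative in the parameter. Let $\Omega_n$ be the rate of rotation of link $n$, and $J_n$ the rate of transversal displacement (the \emph{width}) at collision $n$. With the orientation reversed at each collision,
\beq\label{jac}
J_{n+1}=J_n+\tau_n\Omega_n,\qquad\Omega_n=\Omega_{n-1}+k_nJ_n,\qquad|\dot\gamma_n|=\tfrac12|\Omega_{n-1}+\Omega_n| ;
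\eeq
see \cite[Chapter 3]{CM}. By Proposition \ref{series} there is $B$ with $1/k_1,1/k_N<B$ for every series.

An \emph{unstable curve} is a connected $C^1$ curve in $M$, parametrized by $\omega$, along which the ratio $y=J/\Omega$ at the start of the link lies in $[0,B]$. We call $y$ its \emph{slope}. Stable curves are the reversals of unstable curves. The derivative $dp/d\omega$ is the position of the focal point on the line. It lies behind the link for an unstable curve and ahead of it for a stable curve, so the two kinds are uniformly transversal.

We write $|\cdot|$ for the measure $d\omega$ on a curve. Each curve has $|W|\le2\pi$. On a $C^2$ curve put $\kappa=p''+p$. This does not depend on the origin, and vanishes for a pencil of lines through a point.

By \eqref{jac}, $F$ maps unstable curves to unions of unstable curves. Taking $\Omega_0=1$ we have $\tau_0\le J_1\le C$, and the expansion factor satisfies
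$$\Lambda=\Omega_N\ge\lambda:=1+\tau_0/B .$$
An \emph{$n$-component} of $W$ is the set of its points with a given itinerary up to the end of the link $F^nx$.

\begin{lemma}\label{interval}
Every $n$-component of an unstable curve is an interval. For each $N$ there are at most $C$ $1$-components with $R=N$.
\end{lemma}

\begin{proof}
The rays of a dispersing family that leave one arc are disjoint. Suppose that two of them next hit the same arc. With pieces of the two arcs they bound a region which is too thin to contain a component of $\partial Q$. So all the rays between them hit that arc too, and by convexity none of them grazes it. Now use induction on the collisions. Given $N$, a $1$-component is determined by the last arc.
\end{proof}

For $x\in M$ put $D(x)=1/\sin\gamma_1+1/\sin\gamma_N$.

\begin{proposition}\label{expansion}
There are $\Lambda_N>0$ with $\sum1/\Lambda_N<\infty$ such that on every $1$-component $V$ with $R=N$,
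\beq\label{exp1}
\Lambda\ge\Lambda_N,\qquad\int_VD\,d\omega\lesssim\frac1{\Lambda_N},\qquad N^{-K}D\lesssim\Lambda\lesssim N^KD^2 .
\eeq
If $V$ is $C^2$ and $\kappa_1$ denotes the function $\kappa$ of $FV$, then
\beq\label{exp2}
\Big|\frac{d}{d\omega}\frac1\Lambda\Big|\lesssim|\kappa|+D,\qquad|\kappa_1\circ F|\le\lambda^{-3}|\kappa|+CD .
\eeq
\end{proposition}

The proof is in the appendix.

\section{Distribution of the return time function}\label{S5}

Put $u(n)=\ell(n)/n$, and let $w(n)$ be the sum of the numbers $w_n$ over the cusps. By Section \ref{S3},
\beq\label{wu}
w(n)\lesssim n^{-c},\qquad w(n/k)\le k^Kw(n)\quad(k\ge1),\qquad w(n)^2=o(u(n)).
\eeq
Let $O_n$ be the set of links in $M$ that start in some cusp with $h(s)\le Cw_n$ and $\pi-\gamma\le Ch'(s)$. By Proposition \ref{series}(2), $F\{R\ge n\}\subset O_n$ for large $n$.

\begin{lemma}\label{tail}
For every unstable curve, $|W\cap\{R\ge n\}|\lesssim w(n)$. Moreover
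$$\mu(R\ge n),\ \mu(O_n)\lesssim u(n),\qquad\sum_{N\ge n}N\mu(R=N)\lesssim\ell(n),\qquad\mu(A_n)\asymp\ell(n).$$
\end{lemma}

\begin{proof}
Let $n$ be large. Links with $R\ge n$ cross a vertical section of a cusp of length $Cw_n$, at a distance $\gtrsim1$ from their start. There the width is $\gtrsim1$, which gives the first bound.

The part of $O_n$ in one cusp has measure $\lesssim\int_{h\le Cw_n}(h')^2ds\lesssim w_nd_n$. With \eqref{sums} this gives all the upper bounds. Finally, by Proposition \ref{series}(1), a collision with $|\gamma-\pi/2|<1/2$ and $h'(s)\le c/n$ belongs to $A_n$ if $c$ is small. These collisions have measure $\asymp\ell(n/c)\gtrsim\ell(n)$.
\end{proof}

\section{Exponential estimates for the reduced system}\label{S6}

\subsection{The growth lemma}

Let $\Lambda^{(m)}$ be the expansion factor of $F^m$. Let $\Sigma_m(W)$ be the sum of $\sup_V1/\Lambda^{(m)}$ over the $m$-components $V$ of $W$. By \eqref{exp1}, $\Sigma_m\le C^m$.

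\begin{lemma}\label{mstep}
For every $m$, $\ \limsup_{|W|\to0}\Sigma_m(W)\le Cm\lambda^{-m}$, with $C$ independent of $m$.
\end{lemma}

\begin{proof}
Components containing a series longer than $N_1$ contribute at most $mC^m\sum_{N>N_1}1/\Lambda_N$. The number of the other components is bounded in terms of $m$ and $N_1$. Call one of their points \emph{good} if $\sin\gamma\ge\eta$ at all collisions of its first $m$ series. By \eqref{exp1}, the components with no good point contribute $\cO_{m,N_1}(\eta)$. The subcomponents of one $(m-1)$-component contribute at most $C\lambda^{1-m}$. So it suffices to show, for fixed $N_1$ and $\eta$, that the good points of a short curve lie in at most $Cm$ of its $(m-1)$-components.

Take a sequence of curves shrinking to one line, and one good sample point in each such component. Along a subsequence the set of itineraries is constant and the sample trajectories converge. All collisions of the limits are transversal.

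Consider a group of samples whose itineraries agree so far. They have a common limit ray. If their next arcs differ, then the nearest of their limit collision points is a marked point $q$, and the samples pass on both sides of $q$. Split the group in two accordingly, and continue with each part.

By Lemma \ref{interval} the group lies in one dispersing family. Some line of this family passes through $q$. Along a subsequence, its angle with the limit line has a fixed sign, say nonnegative. The samples on its positive side then have a positive offset and a positive angle with respect to the limit line. Free flights and transversal reflections preserve these two signs near the limit trajectory. So this part stays on one side of its limit trajectory, and is never split again.

All the splittings therefore occur along a single limit trajectory. It meets marked points at most $Cm$ times, because each collision near the boundary of a cusp disc changes $v_n$ by a definite amount. Hence there are at most $Cm$ samples.
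\end{proof}

A \emph{standard pair} is a $C^2$ unstable curve with a density $\rho(\omega)\ge0$ of bounded variation, extended by zero outside the curve. Put
$$\cZ=\tfrac12{\rm Var}\,\rho,\qquad\cY=\int\rho\,|\kappa|\,d\omega .$$
A \emph{standard family} $\cG$ is a sum or integral of standard pairs. We extend $\cZ$ and $\cY$ additively, use $\cG$ also for the resulting measure, and write $|\cG|$ for its mass. The family $F^n\cG$ consists of the images of the $n$-components, with the transported densities.

Note that $\sup\rho\le\cZ$, and that restricting $\rho$ to a subinterval increases neither $\cZ$ nor $\cY$. By the coarea formula, each pair is an integral of subcurves with density $1$, with the same $\cZ$ and $\cY$. So linear estimates need only be checked for $\rho=1$.

\begin{lemma}[Growth Lemma]\label{growth}
There are $m,B_1,C_*$ such that $\|\cG\|=\cZ+B_1\cY$ satisfies
$$\|F\cG\|\lesssim\|\cG\|,\qquad\|F^m\cG\|\le\tfrac12\|\cG\|+\tfrac14C_*|\cG| .$$
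Consequently $\|F^n\cG\|\lesssim\vartheta^n\|\cG\|+|\cG|$.
\end{lemma}

\begin{proof}
On a $1$-component $V$ with $R=N$, the angles $\gamma_1$ and $\gamma_N$ are monotone and $|\dot\gamma|\ge c_N/\sin\gamma$, by \eqref{jac}. So $\int_VD\le C_N|V|^{1/2}$. Using \eqref{exp1} for large $N$, we get $\int_WD\le\eps+C_\eps|W|$ for every $\eps>0$. Hence
$$\int D\,d\cG\le\eps\cZ(\cG)+C_\eps|\cG| .$$
This, \eqref{exp2} and $\Sigma_1\le C$ give the first claim.

By Lemma \ref{mstep}, fix $m$ such that $\lambda^{-3m}\le1/8$ and $\Sigma_m(W)\le1/8+C|W|$ for all $W$. Put $E=\sum_{k<m}\int D\,dF^k\cG$. Then
$$E\le C\eps(\cZ+\cY)+C_\eps|\cG|,\qquad\cY(F^k\cG)\le\lambda^{-3k}\cY+CE\quad(k\le m).$$
By the chain rule and \eqref{exp2}, the derivative of $1/\Lambda^{(m)}$ is at most $C$ times the sum of $|\kappa|+D$ over the images at times $0,\dots,m-1$. Therefore
$$\cZ(F^m\cG)\le\tfrac18\cZ+C_1(\cY+E+|\cG|),$$
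where $C_1$ does not depend on $\eps$. Take $B_1=8C_1$, and then $\eps$ small.
\end{proof}

\subsection{Stable manifolds}

For $x\in M$ let $\delta(x)$ be the least of three numbers: the values of $\sin\gamma$ at the two ends of the link, and the length of the shortest path in $\overline Q$ from the link to a point of $\partial Q$ outside the two arcs that it joins.

\begin{lemma}\label{clear}
(a) On each $1$-component of an unstable curve $W$, the set $\{\delta\circ F\ge t\}$ is an interval. Moreover $|W\cap\{\delta\circ F<t\}|\lesssim t^c$.

(b) There is $K_0$ with the following property. If $\delta(x),\delta(Fx)\ge t$ and $t\le1/2$, then $F$ is defined on the disc of radius $t^{K_0}$ around $x$. On this disc $1/\cK_n\le t^{-K_0}$ for all collisions of the series. The function $\delta$ is $t^{-K_0}$-Lipschitz there, and so are $\log\Lambda$ and the image slope, for each fixed initial slope $y$. As functions of $y$, the last two have Lipschitz constants $C$ and $\lambda^{-2}$.
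\end{lemma}

\begin{proof}
(a) Let $V$ be a $1$-component. Both end angles of the image link are monotone along $V$, with $|\dot\gamma|\ge1/2$. A path in $\overline Q$ from a link of $FV$ to another part of $\partial Q$ must meet all the links of $FV$ on one side of it, and their width is at least $J_1\ge\tau_0$. So $\{\delta\circ F<t\}$ consists of end intervals of $V$ of length $\cO(t)$. Sum over $N\le t^{-1/2}$, and use Lemma \ref{tail} for larger $N$.

(b) For a long series $t\le H_1\asymp w_N$, so $N\le t^{-K}$. By Proposition \ref{series} and {\bf(h)}, the quantities $\cK_n^{\pm1}$, $|\cK_n'|$ and $1/\sin\gamma_n$ are at most $t^{-K}$. The matrices in \eqref{jac} have nonnegative entries and unit diagonal. So by \eqref{exp1} the derivative of any run of consecutive reflections of the series is at most $t^{-K}$. The chain rule bounds the first two derivatives of $F$, and the derivatives of the end points and angles, by a power of $1/t$.

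These bounds persist while $\delta$ and $\delta\circ F$ exceed $t/2$, since the inner collisions of a series cannot become singular on their own. This gives the disc. Finally, the derivative of $\log\Lambda$ in $y$ is at most $1/\tau_0$. That of the image slope is $\Lambda^{-2}$, because $F$ preserves area.
\end{proof}

Put $\zeta=\lambda^{1/(4K_0)}$ and
$$G_t=\{x:\ \delta(F^nx)\ge t\zeta^{-n}\text{ for all }n\ge0\}.$$
For a $C^2$ unstable curve $W$ with density $1$, Lemmas \ref{growth} and \ref{clear}(a) give
\beq\label{bad}
|W\cap\{\delta\circ F^n<t\zeta^{-n}\}|\lesssim\|W\|\,t^c\zeta^{-cn}\qquad(n\ge1).
\eeq
So almost every point of every such curve lies in some $G_t$.

\begin{lemma}\label{holo}
Each $x\in G_t$ lies on a stable curve $W^s(x)$, extending a distance $r(t)>0$ on both sides, whose points $z$ have the itinerary of $x$ and satisfy $|\delta(F^nz)-\delta(F^nx)|\le t\zeta^{-n}/2$. The holonomy $\bh$ along these curves from one unstable curve to another is absolutely continuous, and
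\beq\label{J1}
|\log\Jac\,\bh(x)|\le C_t\big(\dist(x,\bh x)+|y(x)-y(\bh x)|\big).
\eeq
If $x,x'\in G_t$ lie in one $k$-component, then
\beq\label{J2}
\Big|\log\frac{\Jac\,\bh(x)}{\Jac\,\bh(x')}\Big|\le C_t\big(\vartheta^k+|y(x)-y(x')|+|y(\bh x)-y(\bh x')|\big).
\eeq
\end{lemma}

\begin{proof}
At $F^jx$, Lemma \ref{clear}(b) gives a disc of radius $c_t\lambda^{-j/4}$ and Lipschitz constants $C_t\lambda^{j/4}$. Consider the curve through $x$ on which the end point of the $n$-th image link is constant. It is stable, and $F^j$ contracts it by $\lambda^{-j}$ for $j\le n$. So it extends to a distance $r(t)$ with all its images in these discs. As slopes are contracted, these curves converge in $C^1$ to a curve $W^s(x)$.

Along the orbits of $x$ and $\bh x$, the slopes and the values of $\log\Lambda$ at time $j$ differ by at most $\lambda^{-j/2}$ times the right side of \eqref{J1}. Hence the holonomies along the approximating curves converge uniformly to $\bh$, and their derivatives converge uniformly to
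$$\prod_{j\ge0}\Lambda(F^jx)/\Lambda(F^j\bh x).$$
For compact $X$ this shows that $|\bh X|$ is at least the integral of the product over $X$. The same argument for $\bh^{-1}$ gives equality. This proves \eqref{J1}.

For \eqref{J2} let $k$ be large. The factors with $j>k/2$ contribute $\cO(\lambda^{-k/4})$. For $j\le k/2$ we have $\dist(F^jx,F^jx')\lesssim\lambda^{-k/2}$. So the values of $\log\Lambda$ differ by at most $C_t\lambda^{-k/4}+C\lambda^{-2j}|y(x)-y(x')|$, and likewise for $\bh x$ and $\bh x'$.
\end{proof}

Two points of an unstable curve cannot have the same infinite itinerary. So stable manifolds that meet coincide locally.

\subsection{Ergodicity}

We use two standard facts about a function $U$ of bounded variation in the plane \cite[Chapter 3]{AFP}. Its restrictions to almost all translates of a $C^1$ graph converge in $L^1$, from each side, to traces $U^\pm$. On the graph, $|DU|$ equals $|U^+-U^-|$ times length.

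\begin{proposition}\label{erg}
Every power of $\cF$ is ergodic.
\end{proposition}

\begin{proof}
Let $U_{\rm f}$ and $U_{\rm b}$ be the upper limits of the forward and backward Birkhoff averages of a continuous function under $\cF^k$. They are constant on stable and on unstable manifolds respectively, and they agree almost everywhere with one function $U$. We show that $U$ is constant. The first three steps apply equally to each $U\circ\cF^j$.

\emph{Short manifolds.} Let $N_i(x)=\max_{j<i}R(F^jx)$. By \eqref{exp1}, $F^i$ contracts stable curves through $x$ by a factor $C\lambda^{-i}/\Lambda_{N_i}$. The construction in Lemma \ref{holo} therefore gives, for almost every $x$ in a compact set $X\subset M$, a stable manifold of size $\eps$, unless
$$\dist(F^ix,\partial M)\le C\eps\lambda^{-i}/\Lambda_{N_i}\quad\text{for some }i\ge1 .$$
The boundary $\partial M$ lies on finitely many rectifiable curves, formed by the tangents to the walls and the lines through marked points. By invariance of $\mu_M$, a given pair $(i,N_i)=(i,N)$ accounts for measure at most $C\eps\lambda^{-i}/\Lambda_N$.

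Let $S_n$ be the closed set of points of $M$ that meet a non-regular link within $n^2+1$ collisions, forwards or backwards. If $X\cap S_n=\emptyset$ and $\eps$ is small, the pairs with $i,N\le n$ do not occur. So the points of $X$ that lack a stable or an unstable manifold of size $\eps$ have measure $\cO(\eps)$. If $X\cap S_n=\emptyset$, this measure is at most $c_n\eps$ for small $\eps$, where $c_n\to0$.

\emph{Bounded variation.} In a disc of radius $c\eps$, every stable manifold of size $\eps$ meets every unstable one. The holonomies are absolutely continuous, by Lemma \ref{holo} applied to an iterate. By Hopf's argument, $U$ is almost everywhere constant on the set of points of the disc that have both manifolds. So for a unit vector $e$,
$$\int_X|U(x+\eps e)-U(x)|\,d\mu$$
is $\cO(\eps)$, and it is $\cO(c_n\eps)$ if $X\cap S_n=\emptyset$. Thus $U$ has locally bounded variation in $M$, and $DU$ is concentrated on $\bigcup S_n$.

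\emph{No jumps.} The set $\bigcup S_n$ is a countable union of points and of $C^2$ stable or unstable curves, with slopes in $(0,B)$. Let $V$ be a compact piece of one of them, say unstable. Its small translates are unstable too. The sets $V\cap G_t$ exhaust $V$ up to a null set. On each of them the holonomy to a translate tends to the identity as the translation tends to $0$, and its Jacobian tends to $1$ by \eqref{J1}. Hence both traces of $U$ on $V$ equal $U_{\rm f}|_V$. So $DU=0$, and $U$ is locally constant on $M$.

\emph{Globalization.} It follows that $U$ is constant near each interior point of $\cM$ whose future or whose past is regular. The other interior points lie on a decreasing and on an increasing singular curve in the coordinates $(r,\varphi)$, so they form a countable set. Hence the value of $U$ on a link depends only on the wall where it starts. Applying this to $U\circ\cF^{-1}$, it also depends only on the wall where it ends.

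Rotate a link around a generic point of $Q$. Its two ends never change walls at the same moment, so $U$ has one value on all these links. As $Q$ is connected, $U$ is constant.
\end{proof}

\subsection{Independent blocks}

\begin{proposition}\label{blocks}
There are $t,r>0$ and a compact set $Y\subset G_t$ of positive length on a $C^2$ unstable curve, with the following property. Let $\nu$ be normalized length on $Y$, and take all $W^s(x)$ of size $r$. There are countably many continuous maps $\pi_\xi:Y\to Y$, weights $p_\xi$ and integers $\sigma(\xi)\ge1$ such that
$$\nu=\sum_\xi p_\xi(\pi_\xi)_*\nu,\qquad F^{\sigma(\xi)}W^s(\pi_\xi x)\subset W^s(x),\qquad\sum_{\sigma(\xi)>n}p_\xi\lesssim\vartheta^n,$$
and $\pi_\xi Y$ lies in one $\sigma(\xi)$-component.
\end{proposition}

\begin{proof}
\emph{Step 1: reference sets.} Call $\cG$ \emph{proper} if $\|\cG\|\le C_*|\cG|$. Let $\mathcal U$ be the class of $C^2$ unstable curves with
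$$|W|\ge c_0,\qquad\int_W|\kappa|\le1/c_0,\qquad\delta\ge c_0\text{ on }W .$$
Let $\cG$ be proper. Decompose $F\cG$ into curves with density $1$, and cut each of them into at most three pieces at the ends of the interval $\{\delta\ge c_0\}$. By Lemmas \ref{growth} and \ref{clear}(a) and Markov's inequality, we can fix $c_0$ so that the pieces in $\mathcal U$ carry half of the mass.

By \eqref{bad}, fix $t\le c_0$ so that $G_t$ fills half of the closed middle third $W^\circ$ of every $W\in\mathcal U$. Let $r=r(t/4)$. By the Arzel\`a--Ascoli theorem there are finitely many $W_j\in\mathcal U$ such that each $W\in\mathcal U$ is as close as we like to one of them. Put $Y_j=W_j^\circ\cap G_t$, with normalized length $\nu_j$. We may assume that, for points of $G_{t/4}$ near the middle thirds, the stable manifolds join $W$ and $W_j$ within distance $r/2$. We call the holonomy image of $\nu_j$ on $W$ a \emph{copy} of $\nu_j$. It lies in $G_{t/2}$, and by \eqref{J1} its density $g$ is at most a constant $1/c_1$.

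\emph{Step 2: removing a copy.} Let $g_k$ be the function which on each $k$-component of $W$ equals the supremum of $g$ there. We claim that
\beq\label{gk}
\int_W(g_k-g)\,d\omega\lesssim\vartheta^k .
\eeq
On $\bh Y_j$ this follows from \eqref{J2}. Indeed, the components have length $\cO(\lambda^{-k})$, and the slopes of curves in $\mathcal U$ have bounded variation.

Now let $k$ be large and $i=\lfloor k/2\rfloor$. Let $z\notin\bh Y_j$ lie in the $k$-component of $\bh x$, where $x\in Y_j$. For $n\le i$, Lemma \ref{clear}(b) gives $\delta(F^nz)\ge t\zeta^{-n}/4$. By \eqref{bad}, outside a set of length $\cO(\vartheta^k)$ we also have $\delta(F^nz)\ge2t\zeta^{-n}$ for all $n>i$. Then $W^s(z)$ meets $W_j$ in a point $x'\notin Y_j$ which satisfies the conditions defining $G_t$ for all $n>i$.

In each $i$-component of $W_j$, the points of $W_j^\circ$ that satisfy the conditions for $n\le i$ form an interval, by Lemma \ref{clear}(a). This interval contains $x$ but not $x'$, so the common $k$-component of $x$ and $x'$ contains one of its ends. Thus in each $i$-component of $W$ the points $z$ lie in at most two $k$-components. Their total length is $\lesssim\lambda^{i-k}\Sigma_i(W)\le\lambda^{i-k}\|F^iW\|\lesssim\lambda^{-k/2}$. This proves \eqref{gk}.

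Almost everywhere,
$$1-c_1g=(1-c_1g_0)+\sum_{k\ge1}c_1(g_{k-1}-g_k).$$
The $k$-th term has values in $[0,1]$ and is constant on $k$-components. So if $\cG$ is proper, we can remove from $F\cG$ multiples of copies with total mass at least $c_2|\cG|$, and split the rest into families $\cG_k$, $k\ge0$, with
$$|\cG_k|\lesssim\vartheta^k|\cG|,\qquad\|F^k\cG_k\|\lesssim|\cG| .$$

\emph{Step 3: iteration.} Start from $W_j^\circ$ with density $1$, and at each time $n$ discard the points where $\delta<t\zeta^{-n}$. The points that survive forever form $Y_j$. Discarding restricts densities to subintervals, so Lemma \ref{growth} still applies. In particular, a family that is not proper loses a quarter of its norm in $m$ steps.

Fix $n_1$ with $\zeta^{n_1}\ge2$. Wait until a time $n\ge n_1$ when the family is proper, and apply Step 2. Follow each $F^k\cG_k$, in steps of $m$, until it is proper. If this takes $i$ steps, its mass is then $\lesssim\min(\vartheta^k,(3/4)^i)|\cG|$. If it never happens, the family is discarded entirely. Hence, for a small $\eps>0$, the masses of the new proper families, weighted by $e^{\eps(1+k+mi)}$, add up to at most $(1-c_2/2)|\cG|$.

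Repeat with each new proper family. Then all the mass is eventually discarded or removed, and the time of removal has an exponential tail. A copy removed at a time $n\ge n_1$ lies in $G_{t/2}$, so none of its points would be discarded later. The removed mass is therefore exactly length on $Y_j$.

The image of an $n$-component carries at most one copy of each $\nu_{j'}$. So we obtain a countable decomposition $\nu_j=\sum p_\xi(\pi_\xi)_*\nu_{j(\xi)}$, where $\pi_\xi=F^{-\sigma(\xi)}\circ\bh$ maps $Y_{j(\xi)}$ into $Y_j$. The inclusion of stable manifolds holds because $\lambda^{n_1}\ge2$.

The indices $j$ form a finite Markov chain. Choose a recurrent state, and compose the maps up to the first return to it. The tail remains exponential.
\end{proof}

Let $(\xi_k)_{k\in\mathbb Z}$ be independent with law $(p_\xi)$, and write $\mathbf P,\mathbf E$ for their probability and expectation. The point $x_k=\lim_i\pi_{\xi_k}\cdots\pi_{\xi_{k+i}}(\cdot)$ has law $\nu$. There are unique $z_k\in W^s(x_k)$ with $F^{\sigma(\xi_k)}z_k=z_{k+1}$ for all $k$. This is a billiard trajectory cut into \emph{blocks}. Block $k$ has $\sigma(\xi_k)$ returns to $M$, and a number $T_k$ of collisions which depends only on $\xi_k$.

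By Proposition \ref{erg}, Fubini's theorem and Lemma \ref{holo}, $\nu$-almost every point is forward generic for $(F,\mu_M)$. Hence so is $z_0$, and the stationary version of the sequence of returns has marginal $\mu_M$. Kac's formula now gives $\mathbf ET_0<\infty$. Bias the law of $\xi_0$ by $T_0$, and put time $0$ at a uniformly chosen collision of block $0$. This defines a stationary law $\mathbb P$, under which the collision at time $0$ has law $\mu$.

\begin{lemma}\label{holder}
The blocks can be chosen so that the following also holds. If two sequences $(\xi_k)$ agree for $|k|\le j$ and $f\in\cH$, then the values of $f$ at corresponding collisions of block $0$ differ by at most $C_f\vartheta_f^j$, with $\vartheta_f<1$.
\end{lemma}

\begin{proof}
First we merge blocks, so that a long series is never close to the end of its block. Put $D_k=\lceil K_1\log^+(T_k/T_*)\rceil$, with $K_1$ large. Let $\tau$ be the first $i\ge1$ such that $k+D_k\le i$ for all $1\le k\le i$. If $\tau>i$, then $D_1+\dots+D_i\ge i$. Since $\mathbf Ee^{D_1/K_1}\to1$ as $T_*\to\infty$, the stopping time $\tau$ has an exponential tail for large $T_*$. So the words $\xi_1\dots\xi_\tau$ again satisfy Proposition \ref{blocks}. In such a word a series of length $N$ is followed by at least $K_1\log N-C$ returns.

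At the start of block $-j$ the two trajectories are joined by a stable curve, an unstable curve and a stable curve. On all three the itinerary is constant up to the end of block $j$. Along any of them, by \eqref{jac}, the variation of $(r,\varphi)$ at a collision is at most $C(1+1/\min\cK)$ times the larger of the lengths of the curve before and after the series.

Consider the $n$-th series of block $0$, of length $N$. The stable curves have length $\lesssim\lambda^{-j-n}$ there, and $1/\cK\lesssim\lambda^{n/4}$ because $x_0\in G_t$. The unstable curve has length $\lesssim\lambda^{-j-K_1\log N}$, and $1/\cK\lesssim N^K$ by Proposition \ref{series}. So the two collisions are $\cO(\lambda^{-j})$ apart. For large $j$ they lie in one of the domains where $f$ is H\"older.
\end{proof}

\section{Proof of the main Theorems}\label{S7}

Let $\cE_n$ be the event that the times $0$ and $n$ lie in the same block. Blocks begin in $M$, so $A_n\subset\cE_n$.

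\begin{lemma}\label{cluster}
$\mathbb P(\cE_n\setminus A_n)=o(\ell(n))$.
\end{lemma}

\begin{proof}
Write $R_j=R\circ F^j$. Foliate $O_b$ by the pencils of links with a common starting point. Each pencil consists of boundedly many unstable curves, with $\kappa=0$ and density proportional to $\sin\gamma\lesssim h'(s)$. So $\mu|_{O_b}$ is a standard family with norm $\lesssim\int h'\,ds\lesssim w(b)$ and mass $\lesssim u(b)$. For large $b$ and $j\ge1$, Lemmas \ref{tail} and \ref{growth} give
$$\mu(R\ge b,\ R_j\ge a)\lesssim w(a)\big(\vartheta^{|j|}w(b)+u(b)\big).$$
By time reversal the same holds for $j\le-1$. The left side is also $\cO(u(b))$. Using \eqref{wu} and $\min(1,X)\le X^{1/(2K)}$, we get, for $j\ne0$ and $1\le a\le 2b+1$,
\beq\label{two}
\mu(R\ge b,\ R_j\ge a)\lesssim u(b)\big(e(b)\,\vartheta^{|j|}\sqrt{b/a}+a^{-c}\big),\qquad e(b)\to0 .
\eeq

Let $k=\lceil K_2\log n\rceil$. The probability that $[0,n]$ contains a visit to $M$ in a block with $\sigma>k$ is $\lesssim n\,\mathbf E[\sigma;\sigma>k]$. This is $o(\ell(n))$ for large $K_2$, by \eqref{sums}. It remains to bound the measure of the set $B_n$ of points $x$ with between $1$ and $k$ visits to $M$ in $[0,n]$.

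The visits cut $[0,n]$ into at most $k+1$ intervals. Let the longest have length $b\in(n_i/2,n_i]$, where $n_i=2^{-i}n$ and $2^i\le k+1$. Let $z\in M$ begin the series that covers it, so $R(z)\ge b$. Then $n-b\le\sum_{0<|j|\le k}\min(n_i,R_j(z))$. Put
$$X_i=\sum_{2^{i-3}\le|j|\le k}\min(n_i,R_j).$$
If $i=0$, then $n-b\le X_0$. If $i\ge1$, then $n-b\ge n/2$ and the terms left out of $X_i$ add up to at most $n/4$. In both cases $n-b\le4X_i(z)$.

One end of the longest interval is a visit, and it lies within $n-b$ of $0$ or of $n$. Its position and $z$ determine $x$. By invariance of $\mu$ and \eqref{two},
\begin{align*}
\mu(B_n)&\lesssim\sum_i\int_{R>n_i/2}(1+X_i)\,d\mu\\
&\lesssim\sum_i\ell(n_i)\big(e(n_i/2)\,\vartheta^{2^{i-3}}+k\,n_i^{-c}\big).
\end{align*}
Since $\ell(n_i)\le2^{Ki}\ell(n)$ and $2^i\le k+1$, this is $o(\ell(n))$.
\end{proof}

Put $q_n=\mathbf P(T_0>n)$. As $\mathbb P(\cE_n)=\sum_{i\ge n}q_i/\mathbf ET_0$ and $q_n$ decreases, Lemmas \ref{tail} and \ref{cluster} give
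\beq\label{q}
\sum_{i\ge n}q_i\lesssim\ell(n),\qquad q_n\lesssim u(n).
\eeq

\begin{proof}[Proof of Theorem \ref{T1}]
The estimate of $\mu(A_n)$ is in Lemma \ref{tail}. Let $\bar\ell(n)=n^{-1}\sum_{i\le n}\ell(i)$, which tends to $0$. By Lemma \ref{cluster} it suffices to show that
\beq\label{goal}
\big|\mathbb E\big[(\bar f\circ\cF^n)\,\bar g\,;\ \cE_n^c\big]\big|\lesssim\bar\ell(n)\ell(n).
\eeq

Let $d$ be the greatest common divisor of the values of $T_0$. Condition on the residue mod $d$ of the position of time $0$ in its block. The law of the collision is then $\cF^d$-invariant and absolutely continuous, so it equals $\mu$ by Proposition \ref{erg}. Thus $\bar f$ has mean zero on each residue class.

Take conditional expectations of $\bar f$ given the position and $\xi_{-j},\dots,\xi_j$, and form their successive differences. By Lemma \ref{holder}, $\bar f$ is a sum over $j\ge0$ of functions of range $j$ and size $\cO(\vartheta_f^j)$, each with mean zero on every residue class. The same holds for $\bar g$. So it suffices to prove \eqref{goal} for two such functions $f,g$ of range $j$, bounded by $1$, with a constant polynomial in $j$. In the rest of the proof the implied constants are of this kind.

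Suppose that between $1$ and $2j$ blocks begin in $(0,n]$, the first at time $i$. Then the preceding block has length at least $i$, and one of the next $2j$ has length more than $(n-i)/2j$. By \eqref{q} the probability of this is
$$\lesssim\sum_{i=1}^nq_{i-1}\,q_{\lfloor(n-i)/2j\rfloor}\lesssim u(n)\lesssim\bar\ell(n)\ell(n).$$

If more than $2j$ blocks begin in $(0,n]$, the two functions depend on disjoint sets of blocks. Write $f(l)$ for the value at position $l$ of block $0$, and put
$$\mathsf A(z)=\mathbf E\sum_{0\le l<T_0}g(l)\,z^{T_0+\dots+T_j-l},\qquad\mathsf B(z)=\mathbf E\sum_{0\le l<T_0}f(l)\,z^{T_{-j}+\dots+T_{-1}+l}.$$
By independence, the contribution of this case is $1/\mathbf ET_0$ times the $n$-th coefficient of
$$\frac{\mathsf A(z)\mathsf B(z)}{1-\mathbf Ez^{T_0}}=\frac{\tilde{\mathsf A}(z)\mathsf B(z)}{\mathsf Q(z)},\qquad\tilde{\mathsf A}=\frac{\mathsf A}{1-z^d},\qquad\mathsf Q=\sum_{i\ge0}q_{id}z^{id}.$$
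The coefficients $\mathsf A_n$ and $\mathsf B_n$ are bounded by $\mathbf P(T_0+\dots+T_j\ge n)\lesssim u(n)$. Their sums over each residue class vanish. So by \eqref{q} the coefficients of $\tilde{\mathsf A}$ and of $\tilde{\mathsf B}=\mathsf B/(1-z^d)$ are $\lesssim\ell(n)$. Split the convolution at $n/2$, and sum by parts in the half where the index of $\mathsf B$ is small. This gives
\begin{align*}
|(\tilde{\mathsf A}\mathsf B)_n|&\lesssim\sum_{i\le n/2}\big(|\tilde{\mathsf A}_i\mathsf B_{n-i}|+|\tilde{\mathsf B}_i\mathsf A_{n-i}|\big)+\ell(n)^2\lesssim\bar\ell(n)\ell(n).
\end{align*}

The series $\mathsf Q$ has summable coefficients and no zero in the closed unit disc. By Wiener's lemma $1/\mathsf Q$ has summable coefficients. Choose a polynomial $\Pi$ such that $\mathsf E=1-\Pi\mathsf Q$ has $\sum|\mathsf E_i|\le1/2$. By \eqref{q} and \eqref{sums},
$$|(\mathsf E^k)_n|\le k2^{1-k}\max_{i\ge n/k}|\mathsf E_i|\lesssim k^K2^{-k}u(n).$$
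So the coefficients of $1/\mathsf Q=\Pi\sum_k\mathsf E^k$ are $\lesssim u(n)$. Splitting one more convolution at $n/2$ proves \eqref{goal}.

The last assertion of the theorem follows because $A_n$ and $\cF^nA_n$ shrink to the cusps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a cusp. Since $L'=1-hh''/(h')^2\to1-\chi$, we have $L/s\to1-\chi$. So $0<\chi\le1$, and $d\log s/d\log h'\to a$. In the variable $b=nh'(s)$, the measure $ds/\ell_P(n)$ therefore converges weakly on bounded intervals to $d(b^a)$. For $a=0$ this means the unit mass at $0$.

For $x\in A_n$ let $\theta$ and $\theta'$ be the angles $\gamma$ at times $0$ and $n$. By Proposition \ref{series}, a series of length $N$ has at most $C\eps N+2$ collisions with $\sin\gamma<\eps$. By Lemma \ref{tail}, the part of $A_n$ where $\theta<\eps$ or $\theta'>\pi-\eps$ has measure at most $(C\eps+o(1))\ell(n)$.

On the rest of $A_n$, number the collisions from time $0$. The values $h(s_i)$, $0\le i\le n$, are comparable, so $h'(s_i)=\cO_\eps(1/n)$ by \eqref{angles}. By \eqref{adiab2}, $h(s_i)\sin\gamma_i$ is constant up to a factor $1+o(1)$. Hence, uniformly,
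$$\gamma_{i+1}-\gamma_i=(1+o(1))\,h'(s_i)=(1+o(1))\,h'(s_0)\Big(\frac{\sin\theta}{\sin\gamma_i}\Big)^\chi .$$
Summing, with $b=nh'(s_0)$,
\beq\label{flow}
\int_\theta^{\theta'}\sin^\chi t\,dt=b\sin^\chi\theta+o(1).
\eeq
Conversely, if $\eps\le\theta<\pi-2\eps$ and $b\sin^\chi\theta\le\int_\theta^{\pi-2\eps}\sin^\chi t\,dt$, the same computation shows that $x\in A_n$ and $\theta'\le\pi-\eps$ for large $n$.

For angles in $[\eps,\pi-\eps]$ no singularity of $\cF^{\pm k}$ comes near the cusp, so $\bar f$ and $\bar g$ converge uniformly to their limits there. The walls alternate, and $d\mu=(1+o(1))(2|\partial Q|)^{-1}\sin\theta\,ds\,d\theta$. Since $1-a\chi=\chi$, the limit of the relation \eqref{flow} carries $\sin\theta\,d(b^a)\,d\theta$ to $\mathfrak m_P$. Insert this in Theorem \ref{T1}, let $n\to\infty$, and then let $\eps\to0$.
\end{proof}

\section{General models with cusps}\label{S8}

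We now prove Theorem \ref{T3}. In both examples we take one cusp with $h_1=h_2=h/2$, and close the table by a third dispersing wall.

(a) Let $c_k>0$ be summable, and let $h$ be the inverse function of
$$S(z)=\sum_{k\ge3}c_kz^{1/k}.$$
Then $hh''/(h')^2=-zS''/S'\in[2/3,1]$ and $|z^{j-1}S^{(j)}|\le C_jS'$. Hence $|h^{(j)}|\le C_j\,z/(zS')^j$. This gives {\bf(h)}. Since $zS'\ge c_kz^{1/k}/k$ for every $k$, it also shows that $h$ is $C^\infty$ and flat at $0$.

As $h'\lesssim z^{2/3}$, for large $n$ we have
$$\ell(n)\ge S(n^{-2})\ge e^{-2}\sum_{k\ge\log n}c_k .$$
Choose the $c_k$ so that the right side is at least $\sqrt{b_n}$ for large $n$. Now apply Theorem \ref{T1} to a smooth $f$ that vanishes near the cusp and has $\mu(f)\ne0$.

(b) Choose $t_k\to0$ with $t_{k+1}\le t_k^5$, and $\theta_k\to0$ sufficiently fast. There is a $C^\infty$ profile with $h''>0$ for $s>0$, such that $\theta_k\le h'\le(1+1/k)\theta_k$ on $[t_k^4,t_k]$. For $n=\lceil1/\theta_k\rceil$ we have $\ell(n)\le t_k^4$.

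Start from a collision with $s\in[t_k/4,t_k/2]$ and $\gamma\in[1,1.1]$. The identities \eqref{angles} and \eqref{adiab} do not use {\bf(h)}. By induction they show that, for large $k$ and during the next $n$ collisions, $\gamma$ stays in $[1,2.2]$, the product $h(s)\sin\gamma$ changes by a factor $1+o(1)$, and $s$ stays in $[t_k/8,t_k]$. These initial collisions have measure $\asymp t_k$.

Let $0\le f_k\le1$ equal $1$ in the cusp for $s\le t_k$ and vanish outside $s\le2t_k$, with Lipschitz norm $\cO(1/t_k)$. Then $\cC_n(f_k,f_k)\ge ct_k-Ct_k^2$. So the bilinear form $\cC_n/\ell(n)$ on Lipschitz functions has norm $\gtrsim1/t_k$. The uniform boundedness principle gives $f$ and $g$. \qed

\section{Appendix: Proof of Proposition \ref{expansion}.}

We parametrize $V$ by $\omega$, so $\Omega_0=1$, $J_1\asymp1$ and $\Omega_N=\Lambda$. Let $(\tilde J,\tilde\Omega)$ be the solution of \eqref{jac} with $\tilde J_N=1$ and $\tilde\Omega_N=0$. Then $\tilde J_n>0\ge\tilde\Omega_n$, and this solution is dispersing in reversed time. The Wronskian is constant:
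\beq\label{wr}
\Lambda=\Omega_n\tilde J_n+|\tilde\Omega_n|J_n=\Omega_{n-1}\tilde J_n+|\tilde\Omega_{n-1}|J_n .
\eeq
We first prove \eqref{exp1}, together with
\beq\label{aux}
J_n\lesssim L_n\Omega_n\quad(1\le n\le N),\qquad\sum_{n=1}^N\frac{k_nJ_n}{\sin\gamma_n}\lesssim\Lambda D .
\eeq
For a short series put $L_n=1$. Then $k_n\asymp1/\sin\gamma_n$ and the inner $k_n$ are bounded, so $D\lesssim\Lambda\lesssim D^2$. Now \eqref{exp1} and \eqref{aux} are immediate, since $\int_V\Lambda=|FV|\le2\pi$. In Steps 1--3 the series is long.

\medskip\noindent\emph{Step 1: width and rotation.} We claim that
\beq\label{cone}
J_n\asymp L_n\Omega_{n-1}\quad(1<n\le N),\qquad\Omega_n\asymp\Omega_{n-1}\quad(1<n<N).
\eeq
We have $\Omega_1\ge k_1J_1\gtrsim J_1/L_1$. For $n\ge2$ put $n'=n-\lceil\hat n/2\rceil$. By Proposition \ref{series},
$$\sum_{n'\le j<n}\tau_j\asymp L_n,\qquad\sum_{n'<j\le n}k_j\gtrsim\frac1{L_n},\qquad\sum_{n'<j<n}k_j\lesssim\frac1{L_n}.$$
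Both $J$ and $\Omega$ increase. So $L_n\Omega_n\gtrsim J_{n'}$ and $J_n\le J_{n'}+CL_n\Omega_n$, which gives the first part of \eqref{aux}. Similarly $J_n\gtrsim L_n\Omega_{n'}$ and $\Omega_{n-1}\le\Omega_{n'}+CJ_n/L_n$, so $J_n\gtrsim L_n\Omega_{n-1}$. One step of \eqref{jac} gives the rest of \eqref{cone}.

\medskip\noindent\emph{Step 2: the entering period.} We claim that $H_n\Omega_n\asymp H_1\Omega_1$ for $n\le\bar N$. Orient the parameter so that $\dot v_n=\Omega_n$ and $\dot s_n=J_n\cos a_n/\sin\gamma_n$. For $2\le n\le\bar N$, by \eqref{cone},
$$X_n:=\frac{\dot I_n}{I_n}=\frac{\dot s_n}{L_n}+\dot\gamma_n\cot\gamma_n+\dot a_n\tan a_n\asymp\frac{\dot s_n}{L_n}\asymp\frac{\Omega_n}{\sin\gamma_n},$$
since all three terms are nonnegative. We differentiate \eqref{adiab} for large $n$. We have
$$\tan a_n-b_n=(s_n-s_{n+1})\int_0^1(1-t)\,h_i''\big(s_n+t(s_{n+1}-s_n)\big)\,dt .$$
Here $|s_n-s_{n+1}|\lesssim\eps_nL_n$, $\ \dot s_{n+1}=(1+\cO(\eps_n))\dot s_n$, and $|h_i'''|\lesssim\alpha_n/L_n^2$. So this difference is $\cO(\alpha_n\eps_n)$, and its derivative is $\cO(\alpha_n\eps_nX_n)$. The same holds for $\tan a_{n+1}-b_n'$. The derivative of $\cot v_n$ is $\cO(X_n/\sin\gamma_n)$. The denominators in \eqref{adiab} are $1+\cO(\eps_n)$, with derivatives $\cO(\eps_nX_n)$. Hence
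$$X_{n+1}=X_n\big(1+\cO(\eps_n^2)\big),$$
and $X_n\asymp X_2$. The claim follows from Proposition \ref{series}(1) and \eqref{cone}.

\medskip\noindent\emph{Step 3: the whole series.} Steps 1 and 2 apply in reversed time to $(\tilde J,\tilde\Omega)$. As $\Omega_1\asymp\eps_1/L_1$ and $|\tilde\Omega_{N-1}|\asymp\eps_N/L_N$, we get
$$\Omega_n\asymp\frac{\eps_1d_N}{H_n}\quad(1\le n\le\bar N),\qquad|\tilde\Omega_n|\asymp\frac{\eps_Nd_N}{H_n}\quad(\bar N\le n<N).$$
By \eqref{wr} and Step 1, $\Lambda\asymp L_n\Omega_n|\tilde\Omega_n|$ for $1\le n<N$. At $n=\bar N$ this gives
$$\Lambda\asymp\frac{Nd_N}{w_N}\,\eps_1\eps_N .$$
Now $\eps_1,\eps_N\gtrsim1$, so $\eps_1\eps_N\gtrsim\eps_1+\eps_N\asymp d_ND$. Also $\int_V\Lambda=|FV|\lesssim d_N$, because the last link is within $\cO(d_N)$ of the axis direction. This proves \eqref{exp1} with $\Lambda_N=c\min_PNd_N/w_N$. The series $\sum1/\Lambda_N$ converges by \eqref{sums}.

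For $\bar N\le n<N$ the same relations give $\Omega_n/\alpha_n\asymp\Lambda/(\eps_Nd_N)$. For $n\le\bar N$ we have $\Omega_n/\alpha_n\asymp\eps_1d_N/(H_n\alpha_n)$, which is largest at $\bar N$. So
$$\sum_{1<n<N}\frac{k_nJ_n}{\sin\gamma_n}\asymp\sum_{1<n<N}\eps_n^2\,\frac{\Omega_n}{\alpha_n}\lesssim\frac\Lambda{d_N}\lesssim\Lambda D .$$
For $n=1$ and $n=N$ use $k_nJ_n\le\Lambda$. This proves \eqref{aux}.

\medskip\noindent\emph{Step 4: second derivatives.} Now the series is arbitrary. Let $(\tilde p,\tilde\omega)$ be any first variation of the trajectory. On each link put
$$\Xi=\ddot p\,\tilde\omega-\ddot\omega\,\tilde p ,$$
with the origin on the line of that link. This does not depend on where on the line the origin is.

At a collision put the origin at the collision point. Let $\psi$ be the direction of the normal and $G(\psi)$ the support function of the wall. At this point $G=G'=0$, $G''=1/\cK$ and $|G'''|=|\cK'|/\cK^3$. The outgoing and incoming lines are
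$$p^\pm=G\cos\gamma\mp G'\sin\gamma,\qquad\omega^\pm=\psi+\tfrac\pi2\mp\gamma .$$
Differentiating twice, we find that the terms with $\ddot\psi$ and $\ddot\gamma$ cancel, and
$$\Xi^--\Xi^+=2G'''\sin\gamma\;\dot\psi^2\tilde\psi+2G''\cos\gamma\,\big(\dot\psi^2\tilde\gamma+2\dot\psi\dot\gamma\tilde\psi\big).$$
Here $|\dot\psi|=k_nJ_n/2$, and similarly for $\tilde\psi$. By {\bf(h)}, $|\cK'|\lesssim\cK/L_n$. With \eqref{jac} and the first part of \eqref{aux}, the jump at collision $n$ is
$$\lesssim\frac{k_nJ_n}{\sin\gamma_n}\Big(\Omega_n|\tilde J_n|+J_n\big(|\tilde\Omega_{n-1}|+|\tilde\Omega_n|\big)\Big),$$
where $(\tilde J,\tilde\Omega)$ now stands for the chosen variation.

First choose the variation in \eqref{wr}. The bracket is at most $2\Lambda$. On the last link $|\Xi|=|\dot\Lambda|$. On the first link $|\Xi|=|\kappa\tilde\Omega_0|\le|\kappa|\Lambda/J_1$. Summing the jumps by \eqref{aux} gives
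$$|\dot\Lambda|\lesssim|\kappa|\Lambda+\Lambda^2D .$$
Next choose $(J,\Omega)$ itself as the variation. The bracket is $\cO(\Lambda^2)$. Now $|\Xi|$ equals $|\kappa|$ on the first link and $|\kappa_1|\Lambda^3$ on the last. So
$$|\kappa_1|\Lambda^3\le|\kappa|+C\Lambda^3D .$$
These two inequalities give \eqref{exp2}. \qed

\end{document}
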